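\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Classification of multiplier algebras]{Classification of $L^p$ multiplier algebras of locally compact abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when two second countable locally compact abelian groups have isomorphic algebras of $L^p$ Fourier multipliers, where $1<p<\infty$ and $p\neq2$. The isomorphism is not assumed to be isometric or weak$^*$ continuous. Outside an explicit class of discrete torsion groups, the algebras are isomorphic if and only if each dual group is an open subgroup of the other up to finitely generated coverings, subject to an inequality of ranks. Inside that class there is one further invariant, the volume of the dual group.

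As a step in the proof, we extend a theorem of Lebedev and Olevski\u{\i} from Euclidean spaces to all second countable locally compact abelian groups: a change of variable which preserves $L^p$ multipliers is locally affine off a closed null set, with finitely many slopes.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a locally compact abelian group with dual group $\Gamma$, and let $1<p<\infty$. The translation invariant bounded operators on $L^p(G)$ form a commutative Banach algebra, often denoted $CV_p(G)$. The Fourier transform identifies it with the algebra $M_p(\Gamma)\subseteq L^\infty(\Gamma)$ of \emph{$L^p$ Fourier multipliers}. The problem of how much of a group is retained by its $L^p$ convolution algebras goes back to Edwards \cite{Edw65} and Gaudry \cite{Gau68}. For $p=2$ almost nothing is retained, since $M_2(\Gamma)=L^\infty(\Gamma)$. At the endpoint $p=1$, Cohen \cite{Coh60} proved that the isomorphisms between group algebras come from piecewise affine homeomorphisms of the duals.

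For the other exponents the isometric problem is solved. After work of Parrott \cite{Par68} and Gaudry \cite{Gau68}, Gardella and Thiel \cite{GT22} showed that the isometric isomorphism type of $CV_p(G)$ determines any locally compact group $G$. Less is known about arbitrary isomorphisms. Lebedev and Olevski\u{\i} \cite{LO94,LO06} studied the idempotents and the elements with bounded powers in $M_p(\R^n)$. Sanders \cite{San19}, completing work of Hinrichs and Wenzel \cite{HW03}, proved that no rearrangement makes the Walsh and trigonometric systems equivalent in $L^p$. In this paper we solve the isomorphism problem for all second countable abelian groups.

The answer involves two notions. We write $\Gamma\preceq\Lambda$ if there are a locally compact abelian group $\Omega$ and finitely generated discrete subgroups $B,B'\subseteq\Omega$ with $\rk B'\leq\rk B$, such that $\Omega/B$ is isomorphic to $\Gamma$ and $\Omega/B'$ is isomorphic to an open subgroup of $\Lambda$. We call $G$ \emph{exceptional} if it is a discrete torsion group and $G/F\not\cong G$ for every finite subgroup $F\neq0$. These groups are described by their Ulm invariants in Proposition \ref{prop:ulm}.

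\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
Let $G$ and $H$ be infinite second countable locally compact abelian groups with duals $\Gamma$ and $\Lambda$, and let $p\in(1,\infty)\setminus\{2\}$. The following are equivalent:
\begin{enumerate}
\item $M_p(\Gamma)$ and $M_p(\Lambda)$ are isomorphic as complex algebras;
\item there is a locally affine homeomorphism $\sigma$ between open conull subsets of $\Gamma$ and $\Lambda$ such that $m\mapsto m\circ\sigma$ maps $M_p(\Lambda)$ onto $M_p(\Gamma)$;
\item either neither of $G,H$ is exceptional and $\Gamma\preceq\Lambda\preceq\Gamma$, or both are exceptional and $G/F\cong H/F'$ for some finite subgroups $F,F'$ of the same order.
\end{enumerate}
Moreover, if $M_p(\Gamma)\cong M_q(\Lambda)$ with $q\in(1,\infty)\setminus\{2\}$, then $p$ and $q$ are equal or conjugate.
\end{thm}

For example, the algebras $CV_p(\R^n)$, $CV_p(\Z^n)$ and $CV_p(\T^n)$, $n\geq1$, are pairwise non-isomorphic, whereas $CV_p(\Q)\cong CV_p(\Z\times\Q/\Z)$. The invariant couples the small and the large scales of the group. Indeed, the algebras can differ even when $G$ is locally isomorphic to $H$ and $\Gamma$ to $\Lambda$, and neither group is exceptional (Remark \ref{rem:coupling}).

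The small scales are controlled by the following result, which may be of independent interest. For $\Gamma=\R^n$ and $\Lambda=\T$ it is due to Lebedev and Olevski\u{\i} \cite{LO06}.

\begin{thm}[Theorem \ref{thm:local}]
Let $\Gamma,\Lambda$ and $p$ be as above, and let $\sigma:\Gamma\to\Lambda$ be a Borel map such that the functions $\chi\circ\sigma$, with $\chi$ a character of $\Lambda$, form a bounded subset of $M_p(\Gamma)$. After a change on a null set, $\sigma$ is locally affine on an open conull set and has finitely many slopes there.
\end{thm}

Section 2 collects facts about multipliers, and Section 3 treats the relation $\preceq$ and the exceptional groups. The isomorphisms are constructed in Section 4. In Section 5 we extract a locally affine map from an abstract isomorphism. In Section 6 we study this map at infinity and complete the classification.

\section{Preliminaries}

From now on all groups are second countable, locally compact and abelian, and homomorphisms are continuous. The duals of $G$ and $H$ are $\Gamma$ and $\Lambda$, pairings are written $\la\gamma,x\ra$, and Haar measure is written $|\cdot|$. We put $\T=\R/\Z$. We use the following parts of the structure theory \cite{HR}. Every group has the form $\R^n\times\Gamma_1$, where $\Gamma_1$ has a compact open subgroup. A compactly generated group is the product of some $\R^a\times\Z^b$ and a compact group. Homomorphisms into $\R$ or $\T$ extend from closed subgroups. A group which is not totally disconnected has a non-trivial one-parameter subgroup.

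Let $1<p<\infty$. For $m\in M_p(\Gamma)$ we write $T_m$ for the corresponding operator on $L^p(G)$ and $\|m\|$ for its norm. This norm is translation invariant, characters have norm one, and the Fourier algebra $A(\Gamma)$ is contained contractively in $M_p(\Gamma)$. Being a subalgebra of $L^\infty(\Gamma)$, the algebra $M_p(\Gamma)$ is semisimple, so homomorphisms between multiplier algebras are bounded. We also need the following standard facts.

\begin{enumerate}
\item[(M1)] If $|1/r-1/2|\leq|1/p-1/2|$, then $M_p(\Gamma)\subseteq M_r(\Gamma)$ contractively. For infinite $\Gamma$ the inclusion holds only in this case \cite{CF76}.
\item[(M2)] Closed balls of $M_p(\Gamma)$ are weak$^*$ closed in $L^\infty(\Gamma)$, hence stable under averages and almost everywhere limits. Each $m\in M_p(\Gamma)$ is the almost everywhere limit of a sequence in $A(\Gamma)$ with multiplier norms at most $\|m\|$ (cut off, then convolve with an approximate identity).
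\item[(M3)] (Marcinkiewicz--Zygmund) Every bounded operator $T$ on $L^p$ satisfies $\|(\sum|Tf_i|^2)^{1/2}\|_p\leq\|T\|\,\|(\sum|f_i|^2)^{1/2}\|_p$.
\item[(M4)] If $0\neq\lambda\in\Lambda$, the averages of $\la\lambda,y\ra$ over a F{\o}lner sequence in $H$ tend to $0$. Hence, if $s:\Gamma\to\Lambda$ is Borel and $\|u\cdot\la s(\cdot),y\ra\|\leq C$ for all $y\in H$, then $\|u\cdot1_{\{s=0\}}\|\leq C$.
\end{enumerate}

A Borel set $E\subseteq\Gamma$ is a \emph{multiplier set} if $1_E\in M_p(\Gamma)$. In this case $M_p(E):=1_EM_p(\Gamma)$ is a direct summand of the algebra $M_p(\Gamma)$.

\begin{defn}
Let $U\subseteq\Gamma$ be a Borel set. A Borel map $\sigma:U\to\Lambda$ is \emph{$p$-bounded}, with constant $C$, if the functions $m_y=1_U\la\sigma(\cdot),y\ra$ satisfy $\|m_y\|\leq C$ for all $y\in H$. It is \emph{nonsingular} if preimages of null sets are null.
\end{defn}

\begin{lem}\label{lem:transfer}
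If $\sigma:U\to\Lambda$ is $p$-bounded, then $k\mapsto1_U\cdot(k\circ\sigma)$ is bounded on $A(\Lambda)$ for the multiplier norms. The bound is $C^2$ if $U=\Gamma$. If $\sigma$ is also nonsingular, the same holds on $M_p(\Lambda)$.
\end{lem}
\begin{proof}
The operators $R_y$ with symbols $m_y+1-1_U$ form a uniformly bounded representation of $H$ on $L^p(G)$. It is weakly continuous by dominated convergence, hence strongly continuous. The transference theorem \cite{CW77} says that for $g\in L^1(H)$ the norm of $\int g(y)R_y\,dy$ is at most $\sup_y\|R_y\|^2$ times the norm of convolution by $g$ on $L^p(H)$. This proves the first two assertions, and the last follows by (M2).
\end{proof}

In particular, a bijection $E\to E'$ which is $p$-bounded and nonsingular in both directions induces an isomorphism $M_p(E')\cong M_p(E)$. For instance, the two meanings of $M_p(\Delta)$ for an open subgroup $\Delta$ agree.

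Part (2) of the next corollary is a form of de Leeuw's restriction theorem \cite{dL65}.

\begin{cor}\label{cor:restrict}
\begin{enumerate}
\item Let $\theta$ be a homomorphism from $\Gamma$ to $\R$ or $\T$, and let $u$ be a compactly supported right continuous function of bounded variation on that group. Then $\|u\circ\theta\|\leq c_p(\|u\|_\infty+\operatorname{Var}u)$.
\item Let $m\in M_p(\Gamma)$. For almost every $(\gamma,t)\in\Gamma\times\Gamma^n$, the function $v\mapsto m(\gamma+v\cdot t)$ has norm at most $\|m\|$ in $M_p(\Z^n)$.
\end{enumerate}
\end{cor}
\begin{proof}
Affine maps are $p$-bounded with constant one. In (1), the function $u$ itself satisfies the stated bound by the theorem of M.~Riesz, and its smooth one-sided averages converge to it everywhere. In (2), approximate $m$ as in (M2). For almost every $(\gamma,t)$ the approximants converge at all points $\gamma+v\cdot t$. In both cases Lemma \ref{lem:transfer} and (M2) finish the proof.
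\end{proof}

\section{Coverings and exceptional groups}

A \emph{local homomorphism} from $\Gamma$ to $\Lambda$ is a continuous map $h:W\to\Lambda$, defined on an open neighbourhood of $0$, with $h(a+b)=h(a)+h(b)$ whenever $a,b,a+b\in W$. If it is open and injective near $0$, it is a \emph{local isomorphism}. It then multiplies Haar measure by a constant near $0$.

\begin{defn}
We write $\Gamma\preceq\Lambda$ if there are a group $\Omega$ and open homomorphisms $\pi:\Omega\to\Gamma$ and $\rho:\Omega\to\Lambda$ such that $\pi$ is onto, both kernels are discrete and finitely generated, and $\rk\ker\rho\leq\rk\ker\pi$.
\end{defn}

This is the relation of the introduction. It implies that $\Gamma$ and $\Lambda$ are locally isomorphic. Conversely, given a local isomorphism $h$, let $(\Gamma\times\Lambda)_h$ be the group $\Gamma\times\Lambda$ with the topology in which the graphs of the restrictions of $h$ form a neighbourhood base at $0$. Both coordinate projections are local isomorphisms. This locally compact group need not be second countable, but its open $\sigma$-compact subgroups are.

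\begin{lem}\label{lem:order}
The relation $\preceq$ is transitive. If $\Gamma$ and $\Lambda$ are compact, then $\Gamma\preceq\Lambda$ if and only if they are locally isomorphic.
\end{lem}
\begin{proof}
Let $(\Omega_1,\pi_1,\rho_1)$ and $(\Omega_2,\pi_2,\rho_2)$ witness two consecutive relations, and let $\Omega=\{(w_1,w_2):\rho_1w_1=\pi_2w_2\}$. The projections to $\Omega_1$ and $\Omega_2$ are local isomorphisms with kernels isomorphic to $\ker\pi_2$ and $\ker\rho_1$, and the first is onto. After composing with $\pi_1$ and $\rho_2$, the kernels have rank $\rk\ker\pi_1+\rk\ker\pi_2$ and at most $\rk\ker\rho_1+\rk\ker\rho_2$, respectively.

For compact locally isomorphic groups, let $\Omega$ be a compactly generated open subgroup of $(\Gamma\times\Lambda)_h$ which projects onto $\Gamma$. The kernels of the two projections are discrete and cocompact in $\Omega$, so they are finitely generated of the same rank.
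\end{proof}

\begin{example}\label{ex:groups}
\begin{enumerate}
\item The groups $\R^n\times\Gamma_1$ and $\T^n\times\Z^n\times\Gamma_1$ are related by $\preceq$ in both directions, through $\Omega=\R^n\times\Z^n\times\Gamma_1$.
\item So are $\widehat\Q$ and $\T\times\prod_\ell\Z_\ell$, through $\Omega=\R\times\prod_\ell\Z_\ell$. Here $\ell$ runs over the primes and $\Z_\ell$ is the group of $\ell$-adic integers.
\item So are $\Q_\ell$ and $\Z_\ell\times\Q_\ell/\Z_\ell$, through $\Omega=\Z_\ell\times\Z[1/\ell]$.
\item The functor $\operatorname{Hom}(\cdot,\R)$ is exact, so its dimension is monotone under $\preceq$. Thus two groups of the form $\R^a\times\T^b\times\Z^c$ are related in both directions exactly when they have the same $a+b$ and the same $a+c$.
\end{enumerate}
\end{example}

We turn to the exceptional groups. For Ulm invariants and Ulm's theorem, which says that they classify the countable reduced primary groups, see \cite{Fuc73}.

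\begin{prop}\label{prop:ulm}
For a countable discrete torsion group $G$ the following are equivalent:
\begin{enumerate}
\item $G$ is exceptional;
\item $G$ is reduced and all Ulm invariants of its primary components are finite;
\item isomorphic open subgroups of $\Gamma$ have the same index.
\end{enumerate}
\end{prop}
\begin{proof}
Let $P$ be a reduced $\ell$-group and put $V_\alpha=\ell^\alpha P/\ell^{\alpha+1}P$ for each ordinal $\alpha$. The Ulm invariant $u_\alpha$ is the dimension of the kernel of the surjection $V_\alpha\to V_{\alpha+1}$ given by multiplication by $\ell$. Let $x\in P$ have order $\ell$ and height $\alpha$. Since $\la x\ra$ is finite, $\ell^\beta(P/\la x\ra)$ is the image of $\ell^\beta P$ for every $\beta$. So the quotient is reduced, and the only layer that changes is $V_\alpha$, which is divided by the class of $x$. Hence $u_\alpha$ drops by one, $u_{\alpha-1}$ grows by one if $\alpha$ is a successor, and the other invariants stay the same. Below we write $\alpha=\beta+n$, where $n$ is finite and $\beta$ is zero or a limit.

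$(1)\Rightarrow(2)$: A summand $\Q_\ell/\Z_\ell$ clearly violates (1). If some $u_\alpha$ is infinite, divide successively by elements of order $\ell$ and heights $\alpha,\alpha-1,\dots,\beta$. This restores all Ulm invariants, so (1) fails by Ulm's theorem.

$(2)\Rightarrow(3)$: Give $u_\alpha$ the weight $n+1$. In each division as above, the weighted changes of the invariants add up to $-1$. So the Ulm invariants of $G/F$ determine the order of the finite subgroup $F$. This is (3) by duality.

$(3)\Rightarrow(1)$: This also follows by duality.
\end{proof}

Condition (3) says that the local automorphisms of the profinite group $\Gamma$ preserve Haar measure. It therefore passes to every locally isomorphic compact group.

\section{Construction of isomorphisms}

In this section $1<p<\infty$ is arbitrary. The first lemma generalizes Jodeit's periodization theorem for $\Z^n\subseteq\R^n$ \cite{Jod70}.

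\begin{lem}\label{lem:domain}
Let $B$ be a finitely generated discrete subgroup of $\Omega$, and let $b_1,\dots,b_k$ be a basis of a complement of its torsion subgroup. Let $\theta_1,\dots,\theta_k:\Omega\to\R$ be homomorphisms with $\theta_i(b_j)=\delta_{ij}$. Then $B$ has a fundamental domain $\Sigma$, on which $0\leq\theta_i<1$, such that $\Sigma$ is a multiplier set and $M_p(\Sigma)\cong M_p(\Omega/B)$.
\end{lem}
\begin{proof}
Write the torsion subgroup as a direct sum of cyclic groups, with generators $t_j$ of orders $n_j$. Choose homomorphisms $\eta_j:\Omega\to\T$ which send $t_j$ to $1/n_j$ and kill the other generators of $B$. Let
$$\Sigma=\{w\in\Omega:\theta_i(w)\in[0,1),\ \eta_j(w)\in[0,1/n_j)\text{ for all }i,j\}.$$
This is a fundamental domain, and it is a multiplier set by Corollary \ref{cor:restrict}(1). The quotient map $\Sigma\to\Omega/B$ is therefore $p$-bounded. Both it and its inverse are nonsingular.

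It remains to see that the inverse is $p$-bounded. Any character of $\Omega$ can be written as $\chi_0\exp(2\pi\mathrm i(\sum s_i\theta_i+\sum r_j\eta_j))$, where $\chi_0$ is trivial on $B$, $s_i\in[0,1)$ and $r_j\in\{0,\dots,n_j-1\}$. On $\Sigma$ this equals
$$\chi_0\prod_i\exp\big(2\pi\mathrm i\,s_i\{\theta_i\}\big)\prod_j\exp\big(2\pi\mathrm i\,(r_j/n_j)\{n_j\eta_j\}\big),$$
with braces denoting fractional parts. Now $\theta_i$ modulo $1$ and $n_j\eta_j$ are homomorphisms $\Omega/B\to\T$, so Corollary \ref{cor:restrict}(1) gives a uniform bound in $M_p(\Omega/B)$.
\end{proof}

\begin{prop}\label{prop:summand}
If $\Gamma\preceq\Lambda$, then $M_p(\Gamma)$ is isomorphic to a direct summand of $M_p(\Lambda)^N$ for some $N\in\N$.
\end{prop}
\begin{proof}
Let $B=\ker\pi$ and $B'=\ker\rho$, and choose $b_1,\dots,b_k$ and $b_1',\dots,b'_{k'}$ as in Lemma \ref{lem:domain}. Since $k'\leq k$, each of these two families is sent to a linearly independent family by some homomorphism $\Omega\to\R^k$. A generic linear combination $\theta$ of the two homomorphisms does this for both. So we may take the functions $\theta_i$ for $B$ and $\theta_i'$ for $B'$ to be linear functionals of $\theta$. Let $\Sigma$ and $\Sigma'$ be the resulting fundamental domains.

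The $k$ functions $\theta_i$ determine $\theta$, so each $\theta_i'$ is bounded on $\Sigma$. Hence $\Sigma$ is covered by finitely many of the disjoint sets $\Sigma'+b'$, $b'\in B'$. Thus $M_p(\Gamma)\cong M_p(\Sigma)$ is a summand of some $M_p(\Sigma')^N$. Finally, $M_p(\Sigma')\cong M_p(\rho(\Omega))$ is a summand of $M_p(\Lambda)$.
\end{proof}

To remove the exponent $N$ we use martingale inequalities. Call a sequence of disjoint sets $(E_k)$ \emph{unconditional} if the functions $\sum c_k1_{E_k}$ with $|c_k|\leq1$ form a bounded subset of $M_p(\Gamma)$.

\begin{lem}\label{lem:LP}
Let $(\Delta_k)$ and $(\Delta_k')$ be monotone sequences of open subgroups of $\Gamma$. Let $L_k$ be the symmetric difference of $\Delta_k$ and $\Delta_{k+1}$, and let $C_k\subseteq L_k$ be a coset of $\Delta_k'$. Then $(L_k)$ and $(C_k)$ are unconditional.
\end{lem}
\begin{proof}
By (M2) it is enough to bound finite sums. The indicator of an open subgroup acts on $L^p(G)$ by averaging over its compact annihilator, which is a conditional expectation. Functions $f_k$ with spectra in $L_k$ are therefore martingale differences, possibly in reverse order, and Burkholder's inequality \cite{Bur66} gives $\|\sum f_k\|_p\approx\|(\sum|f_k|^2)^{1/2}\|_p$. This proves the claim for $(L_k)$. Stein's inequality \cite{Ste70} says that $\|(\sum|\mathbb E_kf_k|^2)^{1/2}\|_p\leq c_p\|(\sum|f_k|^2)^{1/2}\|_p$ for a monotone sequence of conditional expectations and arbitrary $f_k$. The projection onto $C_k$ is the expectation for $\Delta_k'$ conjugated by a character, so the two inequalities prove the claim for $(C_k)$.
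\end{proof}

\begin{prop}\label{prop:double}
If $G$ is not exceptional, then $M_p(\Gamma)\cong M_p(\Gamma)^2$.
\end{prop}
\begin{proof}
Suppose first that $\Gamma$ is not totally disconnected. Then there are homomorphisms $\phi:\R\to\Gamma$ and $\eta:\Gamma\to\T$ with $\eta\phi(t)=t$ modulo $1$. The map $(t,\gamma)\mapsto\phi(t)+\gamma$ presents $\Gamma$ as the quotient of $\R\times\ker\eta$ by the subgroup generated by $(1,-\phi(1))$. Lemma \ref{lem:domain} gives $M_p(\Gamma)\cong M_p([0,1)\times\ker\eta)$. An automorphism of $\R\times\ker\eta$ carries this set onto $[0,2)\times\ker\eta$, which consists of two translates of it.

In the remaining cases we find a multiplier set $P$ with
\begin{equation}\label{eq:absorb}
M_p(P)\cong M_p(\Gamma)\oplus M_p(P).
\end{equation}
Adding $M_p(\Gamma\setminus P)$ to both sides then gives the result.

If $\Gamma$ is not compactly generated, it is the union of a strictly increasing sequence of open subgroups $\Gamma_k$, $k\geq0$. Put $L_0=\Gamma_0$ and $L_k=\Gamma_k\setminus\Gamma_{k-1}$, choose $e_k\in L_{k+1}$, and let
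$$P=\bigsqcup_{k\geq0}(e_k+\Gamma_k)=\bigsqcup_{k\geq0}(e_k+L_k)\ \sqcup\ \bigsqcup_{k\geq0}(e_{k+1}+\Gamma_k).$$
The sequences $(L_k)$, $(e_k+\Gamma_k)$ and $(e_{k+1}+\Gamma_k)$ are unconditional by Lemma \ref{lem:LP}, and so is $(e_k+L_k)$ by subtraction. A map which is a translation on each term of an unconditional sequence is $p$-bounded. The two unions on the right are matched with $\Gamma$ and $P$ by such maps, which proves \eqref{eq:absorb}.

Otherwise $\Gamma=\Z^n\times K$ with $K$ profinite. There is an isomorphism $g$ of $\Gamma$ onto a proper open subgroup: this is clear if $n>0$, and it is the hypothesis on $G$ if $n=0$. Choose $e\notin g\Gamma$ and let $P=\bigsqcup_{k\geq0}g^k(e+g\Gamma)$. This is a multiplier set by Lemma \ref{lem:LP}, and $P=(e+g\Gamma)\sqcup gP$ gives \eqref{eq:absorb}.
\end{proof}

We conclude with the decomposition method of Pe{\l}czy\'nski \cite{Pel60}.

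\begin{cor}\label{cor:sufficient}
If neither $G$ nor $H$ is exceptional and $\Gamma\preceq\Lambda\preceq\Gamma$, then $M_p(\Gamma)\cong M_p(\Lambda)$.
\end{cor}
\begin{proof}
Let $\mathcal A=M_p(\Gamma)$ and $\mathcal B=M_p(\Lambda)$. By Propositions \ref{prop:summand} and \ref{prop:double} we have $\mathcal B\cong\mathcal A\oplus\mathcal C$ for some $\mathcal C$. Hence $\mathcal A\oplus\mathcal B\cong\mathcal A^2\oplus\mathcal C\cong\mathcal B$. By symmetry $\mathcal A\oplus\mathcal B\cong\mathcal A$.
\end{proof}

\section{Local structure of changes of variable}

A map $\sigma$ from an open subset of $\Gamma$ to $\Lambda$ is \emph{locally affine} if for each $\gamma$ in its domain there is a local homomorphism $h$ with $\sigma(\gamma+u)=\sigma(\gamma)+h(u)$ for small $u$. The germ of $h$ at $0$ is the \emph{slope} at $\gamma$. It is a locally constant function of $\gamma$.

In the next two lemmas $p\neq2$, and by (M1) we may assume that $2<p\leq4$. An \emph{$n$-cube} in $\Gamma$ is a family $(\gamma+\eps\cdot t)_{\eps\in\{0,1\}^n}$, and sets of cubes are measured through the parameter $(\gamma,t)\in\Gamma^{n+1}$. By continuity of translation in $L^1$, the cubes contained in a given non-null set form a non-null set. Both lemmas rest on the identity
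\begin{equation}\label{eq:cube}
\Big\|\sum_{\eps\in\{0,1\}^n}z^\eps\Big\|_{L^p(\T^n)}=b_p^{\,n},\qquad b_p:=\|1+z\|_p>\sqrt2,
\end{equation}
where $z^\eps$ denotes the character of $\T^n$ indexed by $\eps$. The first lemma extends the theorem on idempotents in \cite{LO94}. The idea of realizing arbitrary sign patterns by restriction comes from that work.

\begin{lem}\label{lem:open}
Let $W\subseteq\Gamma$ be open and relatively compact, and let $E\subseteq W$ be Borel. Suppose that some $m\in M_p(\Gamma)$ equals $1_E$ on $W$. Then almost every point of $E$ has a neighbourhood in which $E$ is conull.
\end{lem}
\begin{proof}
Let $E'=W\setminus E$, and let $Z$ be the set of points of $E$ all of whose neighbourhoods meet $E'$ in positive measure. Suppose that $|Z|>0$. We claim that for every $S\subseteq\{0,1\}^n$ the cubes whose vertices lie in $E'$ for $\eps\in S$, and in $Z$ for $\eps\notin S$, form a non-null set.

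This holds for $S=\emptyset$. Assume it for $S$ and let $\eps_0\notin S$. The substitutions $(\gamma,t_i)\mapsto(\gamma+t_i,-t_i)$ reflect the cube and preserve measure, so we may assume that $\eps_0=0$. Let $E_\eps\in\{E',Z\}$ be the set prescribed for $\eps$, and put
$$J(\gamma)=\int_{\Gamma^n}\prod_{\eps\neq0}1_{E_\eps}(\gamma+\eps\cdot t)\,dt.$$
For $\gamma$ in a compact set only a compact set of $t$ contributes, and every factor involves some $t_i$. Continuity of translation in $L^1$, applied to one factor at a time, shows that $J$ is continuous. By assumption $J$ is positive at some point of $Z$. It is then positive on a non-null subset of $E'$, which proves the claim for $S\cup\{\eps_0\}$.

By Corollary \ref{cor:restrict}(2) applied to $2m-1$, every choice of signs on $\{0,1\}^n$ extends to an element of $M_p(\Z^n)$ of norm at most $2\|m\|+1$. By Khintchine's inequality some choice satisfies $\|\sum\pm z^\eps\|_p\leq c_p2^{n/2}$. This contradicts \eqref{eq:cube} for large $n$.
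\end{proof}

\begin{lem}\label{lem:quad}
Let $\sigma:\Gamma\to\Lambda$ be $p$-bounded and let $Z\subseteq\Gamma$ be a non-null Borel set. Then
$$\mathcal Q=\{(a,b,c)\in Z^3:\sigma(a)+\sigma(b+c-a)=\sigma(b)+\sigma(c)\}$$
is not null.
\end{lem}
\begin{proof}
Suppose that it is null. Consider a relation $\eps_1+\eps_4=\eps_2+\eps_3$ in $\{0,1\}^n$ with $\eps_1\notin\{\eps_2,\eps_3\}$. The vectors $\eps_2-\eps_1$ and $\eps_3-\eps_1$ are non-zero, have entries $0,\pm1$, and have disjoint supports. So the map sending a cube to its vertices indexed by $\eps_1,\eps_2,\eps_3$ is nonsingular. Hence, for almost every cube in $Z$, the values $\sigma(\gamma+\eps\cdot t)$ satisfy none of these relations.

Fix such a cube for which Corollary \ref{cor:restrict}(2) also applies to $m_y$ for a countable dense set of $y\in H$, and so by (M2) for all $y$. Put $g_y=\sum_\eps\la\sigma(\gamma+\eps\cdot t),y\ra z^\eps$. Applying the restriction of $m_{-y}$ gives $b_p^{\,n}\leq C\|g_y\|_p\leq C\|g_y\|_4$. By (M4), the averages of $\|g_y\|_4^4$ over $y$ tend to the number of trivial relations, which is at most $2\cdot4^n$. This is impossible for large $n$.
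\end{proof}

\begin{thm}\label{thm:local}
Let $p\neq2$ and let $\sigma:\Gamma\to\Lambda$ be $p$-bounded. After a change on a null set, $\sigma$ is locally affine on an open conull set and has finitely many slopes there.
\end{thm}
\begin{proof}
Again we may assume that $2<p\leq4$. Let $U$ be the open set of points near which $\sigma$ agrees almost everywhere with a locally affine map. These maps are continuous, so they fit together on $U$. Suppose that $Z=\Gamma\setminus U$ is not null.

By Lemma \ref{lem:quad} there is a product $A_1\times A_2\times A_3\subseteq Z^3$ of finite positive measure in which $\mathcal Q$ has density greater than $0.99$. Choose an open neighbourhood $W$ of $0$ such that, for $u\in W$, the set $\mathcal Q\cap(\mathcal Q-(u,u,0))$ has density greater than $0.9$ in this product, and $|A_1\setminus(A_1-u)|<0.1|A_1|$. On that intersection
$$\sigma(a+u)-\sigma(a)=\sigma(b+u)-\sigma(b).$$
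By Fubini's theorem there is a unique $h(u)\in\Lambda$ such that $\sigma(a+u)-\sigma(a)=h(u)$ on more than $0.9$ of $A_1$. If $u,v,u+v\in W$, some $a$ satisfies this identity for $u$ and $u+v$ while $a+u$ satisfies it for $v$. So $h$ is additive. It is continuous because $\sigma(\cdot+u)\to\sigma$ in measure on $A_1$ as $u\to0$.

Let $V$ be a compact symmetric neighbourhood of $0$ with $V+V+V\subseteq W$. By Fubini's theorem again, there is an $a$ such that
$$E=\{\gamma\in a+\operatorname{int}V:\sigma(\gamma)=\sigma(a)+h(\gamma-a)\}$$
meets $A_1$ in positive measure. The function $\phi=|V|^{-1}1_V*1_{V+V}$ equals $1$ on $V$. For $\chi=\la h(\cdot),-y\ra$ we have $\phi\chi=|V|^{-1}(1_V\chi)*(1_{V+V}\chi)$, which is bounded in $A(\Gamma)$ uniformly in $y$. Translate it by $a$, multiply by $\la\sigma(\cdot)-\sigma(a),y\ra$, and apply (M4). We obtain a multiplier which equals $1_E$ on $a+\operatorname{int}V$. By Lemma \ref{lem:open} almost all of $E$ lies in $U$, which contradicts $A_1\subseteq Z$. So $U$ is conull, and we may assume that $\sigma$ is locally affine on it.

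Now let $\gamma_1,\dots,\gamma_n\in U$ have distinct slopes $h_1,\dots,h_n$. Let $V$ be a compact symmetric neighbourhood of $0$ such that the $h_i$ are defined and $\sigma(\gamma_i+u)=\sigma(\gamma_i)+h_i(u)$ on $V+V+V+V$. For $i\neq j$ the set $\{u\in V+V:h_i(u)=h_j(u)\}$ is null, since otherwise its difference set would be a neighbourhood of $0$. Define $f$ and $f_{i,y}$ on $G$ by
$$\hat f=1_V*1_V,\qquad \hat f_{i,y}=\hat f\cdot\la h_i(\cdot),y\ra.$$
Then $f_{i,y}$ is the square of the real function with Fourier transform $1_V\la h_i(\cdot),y\ra$. So these functions are non-negative and uniformly bounded, and $f_{i,y}=|T_{m_y}(\gamma_if)|$. By Plancherel's theorem and (M4), the averages over $y$ of $\sum_{i\neq j}\int f_{i,y}f_{j,y}$ tend to $0$. Comparing the sum with its largest term gives
$$\Big(\sum_if_{i,y}\Big)^p\leq\sum_if_{i,y}^p+c\sum_{i\neq j}f_{i,y}f_{j,y},$$
with $c$ independent of $y$. Hence $\inf_y\|\sum_if_{i,y}\|_p\leq Cn^{1/p}\|f\|_p$. On the other hand, (M3) applied to $T_{m_{-y}}$ gives $n^{1/2}\|f\|_p\leq C\|\sum_if_{i,y}\|_p$. Therefore $n^{1/2-1/p}\leq C^2$.
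\end{proof}

\begin{prop}\label{prop:spatial}
Let $p,q\in(1,\infty)\setminus\{2\}$ and let $\Phi:M_q(\Lambda)\to M_p(\Gamma)$ be an algebra isomorphism. There is a $p$-bounded locally affine homeomorphism $\sigma$ between open conull subsets of $\Gamma$ and $\Lambda$, with $q$-bounded inverse $\tau$, such that
$$\Phi(k)=k\circ\sigma\quad(k\in A(\Lambda)),\qquad\Phi^{-1}(f)=f\circ\tau\quad(f\in A(\Gamma)).$$
It has finitely many slopes, and they are local isomorphisms.
\end{prop}
\begin{proof}
The spectral radius formula gives $\|\Phi(k)\|_\infty\leq\|k\|_\infty$ on $A(\Lambda)$. So this restriction of $\Phi$ extends to a homomorphism $C_0(\Lambda)\to L^\infty(\Gamma)$. By separability it is composition with a Borel map $\sigma:\Gamma\to\Lambda\cup\{\infty\}$. Let $k_n\to1$ pointwise in the unit ball of $A(\Lambda)$. Then $1_{\{\sigma\neq\infty\}}\la\sigma(\cdot),y\ra=\lim\Phi(k_n\la\cdot,y\ra)$ has norm at most $\|\Phi\|$. In particular $e=1_{\{\sigma=\infty\}}$ is a multiplier. Since $\Phi^{-1}(e)$ annihilates $A(\Lambda)$, we get $e=0$. So $\sigma$ is a $p$-bounded map into $\Lambda$. Obtain $\tau$ from $\Phi^{-1}$ in the same way. By Theorem \ref{thm:local} we may assume that $\sigma$ and $\tau$ are locally affine on open conull sets $U$ and $U'$.

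Let $V\subseteq U$ be compact with non-empty interior, and let $0\neq f\in A(\Gamma)$ be supported in $V$. Every $k\in A(\Lambda)$ which vanishes on $\sigma(V)$ satisfies $k\,\Phi^{-1}(f)=0$. Hence $\sigma(V)$ is not null. Taking difference sets, we see that the slopes of $\sigma$ are open. So $\sigma$ is open on $U$, and $U_1=U\cap\sigma^{-1}(U')$ is dense in $U$.

We claim that $\tau\sigma(\gamma)=\gamma$ on $U_1$. Otherwise choose $f\in A(\Gamma)$ with $f(\gamma)\neq0$ which vanishes near $\tau\sigma(\gamma)$. Then choose $k\in A(\Lambda)$ with $k(\sigma(\gamma))\neq0$ and $k\cdot(f\circ\tau)=0$. Applying $\Phi$ gives $(k\circ\sigma)f=0$ almost everywhere, which contradicts continuity at $\gamma$.

Slopes are locally constant and $U_1$ is dense in $U$, so all slopes of $\sigma$ are local isomorphisms. Thus $\sigma$ is nonsingular and $U_1$ is conull. By symmetry, $\sigma$ and $\tau$ are mutually inverse homeomorphisms between $U_1$ and the open conull set $U'\cap\tau^{-1}(U)$.
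\end{proof}

\section{Large-scale structure and classification}

The \emph{defect} of a map $w$ between abelian groups is the set of all elements $w(a+b)-w(a)-w(b)$. Our aim is to produce a map with finite defect from a $p$-bounded one. We first explain the ergodic theory involved.

Let $\pi_0:Z\to D$ be a surjective homomorphism of countable discrete groups. Fix a decreasing neighbourhood base $(O_j)$ at $0$ in $\widehat D$. For a bounded function $\psi\geq0$ on $D$ put
$$\mathfrak m(\psi)=\limsup_j\frac1{|O_j|}\sum_{\alpha\in D}|\hat1_{O_j}(\alpha)|^2\psi(\alpha).$$
Suppose that $\psi(\alpha)=\la V_\alpha\zeta,\zeta\ra$ for a unitary representation $V$ of $D$. Then the $j$-th term is the integral of $|O_j\cap(O_j+x)|/|O_j|$ against the spectral measure of $\zeta$. So $\mathfrak m(\psi)>0$ implies that $V$ has a non-zero invariant vector.

Let $X\subseteq\{0,1\}^Z$ be the locally compact space of non-empty subsets of $Z$ on which $\pi_0$ is injective. The group $Z$ acts on it by translation, and it is covered by the compact open sets $X_z=\{\omega:z\in\omega\}$. For an invariant Radon measure $\mu$ on $X$ put
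$$\varphi_\mu(z)=\mu(X_0\cap X_z),\qquad\psi_\mu(\alpha)=\sum_{\pi_0z=\alpha}\varphi_\mu(z)^2.$$
The proof below uses the relation between tightness of a cocycle and invariant sets of its skew product, in the spirit of Moore and Schmidt \cite{MS80}.

\begin{lem}\label{lem:ergodic}
Let $N$ be a subgroup of $Z$. Suppose that $\mathfrak m(\psi_\mu)>0$ and that $\varphi_\mu$ is summable on every coset of $N$. Then $\pi_0$ has a section $w:D\to Z$ with finite defect whose range meets every coset of $N$ in a finite set.
\end{lem}
\begin{proof}
We may assume that $\mu(X_0)=1$. The invariant Radon measures with this normalization form a compact metrizable convex set whose extreme points are ergodic. Write $\mu=\int\mu_t\,dt$ with $\mu_t$ extreme. Then $\psi_\mu\leq\int\psi_{\mu_t}\,dt$ and $\psi_{\mu_t}\leq1$, so $\mathfrak m(\psi_{\mu_t})>0$ for a non-null set of $t$ by Fatou's lemma. The summability conditions hold for almost every $t$. So we may assume that $\mu$ is ergodic.

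Choose representatives $z_0=0,z_1,\dots$ of the fibres of $\pi_0$. Let $Y$ consist of those $\omega\in X$ which contain $z_i$ for the least $i$ with $\pi_0z_i\in\pi_0\omega$. This is a fundamental domain for $\ker\pi_0$, and it contains $X_0$. For $\alpha\in D$ and $\omega\in Y$ there is a unique $c(\alpha,\omega)\in\pi_0^{-1}(\alpha)$ with $\alpha\omega:=\omega-c(\alpha,\omega)\in Y$. This defines an ergodic measure preserving action of $D$ on $Y$, and
$$c(\alpha+\beta,\omega)=c(\alpha,\beta\omega)+c(\beta,\omega).$$
For $\omega\in X_0$ we have $\alpha\omega\in X_0$ exactly when $\omega$ has a point over $\alpha$, and that point is $c(\alpha,\omega)$. In particular $\psi_\mu(\alpha)\leq\mu(X_0\cap\alpha^{-1}X_0)$. So $L^2(Y)$ has a non-zero invariant vector, and $\mu(Y)<\infty$ by ergodicity. Let $\nu$ be the normalized restriction of $\mu$ to $Y$.

The group $D\times D\times Z$ acts ergodically on $Y\times Y\times Z$ by
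$$(\alpha,\beta,z')(\omega,\omega',z)=\big(\alpha\omega,\ \beta\omega',\ z+z'+c(\alpha,\omega)-c(\beta,\omega')\big).$$
Up to a constant factor, $\psi_\mu$ is the matrix coefficient of the diagonal copy of $D$ at the indicator of $X_0\times X_0\times\{0\}$. So this copy has an invariant set of finite positive measure. The translates of this set are also invariant, and they cover almost everything. A finite union $\mathcal W$ of them therefore contains $Y\times Y\times\{0\}$ up to measure less than $1/8$. Choose a finite set $S\subseteq Z$ such that $\mathcal W\setminus(Y\times Y\times S)$ has measure less than $1/8$. Invariance of $\mathcal W$ gives
$$(\nu\times\nu)\{(\omega,\omega'):c(\alpha,\omega)-c(\alpha,\omega')\notin S\}<1/4\qquad(\alpha\in D).$$
By Fubini's theorem there is $w(\alpha)\in\pi_0^{-1}(\alpha)$ with
\begin{equation}\label{eq:tight}
\nu\{\omega:c(\alpha,\omega)\in w(\alpha)+S\}>3/4.
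\end{equation}
Three sets of measure greater than $3/4$ intersect, so the cocycle identity shows that the defect of $w$ lies in $S+S-S$.

Finally, let $z\to\infty$ within a coset of $N$. By summability, $\mu(X_a\cap(X_b+z))\to0$ for all $a,b\in Z$. Any set of finite measure lies in a finite union of the $X_a$ up to arbitrarily small measure, so $\mu(Y\cap(Y+S+z))\to0$. For $z$ in the range of $w$ this quantity exceeds $\frac34\mu(Y)$ by \eqref{eq:tight}. This proves the last assertion.
\end{proof}

The next proposition supplies the measure $\mu$. Weak limits of square functions were used in a similar way for isomorphisms of $L^p$ by Johnson, Maurey, Schechtman and Tzafriri \cite{JMST79}.

\begin{prop}\label{prop:large}
Let $K$ be a compact open subgroup of $\Gamma$ with $|K|=1$, let $D=\Gamma/K$, and let $\pi_0:Z\to D$ and $N\subseteq Z$ be as above. Let $(F_n)$ be a F{\o}lner sequence in $D$, with preimages $\widetilde F_n\subseteq\Gamma$. Let $p\neq2$, and let $s:U\to Z$ be a $p$-bounded map such that
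\begin{enumerate}
\item[(a)] $\pi_0s(\gamma)=\gamma+K$ for all $\gamma\in U$,
\item[(b)] $|U\cap\widetilde F_n|/|F_n|\to\delta>0$, and
\item[(c)] $\sup_z|s^{-1}(z+N)|<\infty$.
\end{enumerate}
Then the conclusion of Lemma \ref{lem:ergodic} holds.
\end{prop}
\begin{proof}
We may assume that $p>2$, and we put $r=p/2$. Identify $\widehat D$ with the compact open subgroup $K^\perp$ of $G$, and also, through $\pi_0$, with a subgroup of $\widehat Z$. Let $R\ni0$ be a set of representatives for $G/\widehat D$. After passing to a subsequence, the limits
$$\varphi_\xi(z)=\lim_n\frac1{|F_n|}\int_{U\cap\widetilde F_n}\int_{s^{-1}(s(b)+z)}\la a-b,\xi\ra\,da\,db\qquad(\xi\in R,\ z\in Z)$$
exist. We have $|\varphi_\xi|\leq\varphi_0$. By (a) the sum of $\varphi_0$ over any fibre of $\pi_0$ is at most $\delta$, and by (c) $\varphi_0$ is summable on the cosets of $N$. Put $\psi(\alpha)=\sum_{\pi_0z=\alpha}\varphi_0(z)^2$. Define $P_\xi:L^2(\widehat D)\to L^2(\widehat Z)$ by $\widehat{P_\xi g}(z)=\hat g(\pi_0z)\varphi_\xi(z)$, so that
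\begin{equation}\label{eq:P2}
\|P_\xi g\|_2^2\leq\sum_\alpha|\hat g(\alpha)|^2\psi(\alpha).
\end{equation}

\emph{Step 1: a lower bound for the operators $P_\xi$.} Let $f=\sum c_\alpha\alpha$ be a trigonometric polynomial on $\widehat D$, extended by zero to $G$. For $d\in D$ let $f_d$ be its product with the character $d$. For $y\in\widehat Z$ let $T_y$ be the operator with symbol $1_U\la s(\cdot),y\ra$, and put
$$g_d(\xi,y)=T_yf_d(\xi)=\int_Uc_{(a+K)-d}\,\la s(a),y\ra\la a,\xi\ra\,da.$$
By (a), $T_yf_d(\xi+x)=g_d(\xi,y+x)$ for $x\in\widehat D$. So for every finitely supported probability vector $(t_d)$,
\begin{equation}\label{eq:square}
\Big\|\sum_dt_d|g_d|^2\Big\|_{L^r(R\times\widehat Z)}^r=\int_{\widehat Z}\Big\|\Big(\sum_dt_d|T_yf_d|^2\Big)^{1/2}\Big\|_p^p\,dy.
\end{equation}
In particular the functions $u_n=|F_n|^{-1}\sum_{d\in F_n}|g_d|^2$ are bounded in $L^r$. Expanding the square and using the F{\o}lner property, we see that the Fourier coefficient of $u_n(\xi,\cdot)$ at $z$ tends to $\sum_\beta c_{\beta+\pi_0z}\overline{c_\beta}\,\varphi_\xi(z)$. Hence $u_n$ converges weakly in $L^r$ to the function $(P_\xi|f|^2)_{\xi\in R}$.

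Since $T_{-y}T_y=T_0$, (M3) shows that the norm on the right of \eqref{eq:square} is at least $C^{-1}\|(\sum t_d|T_0f_d|^2)^{1/2}\|_p$. Write $Q_d\subseteq\Gamma$ for the coset $d$. On $\widehat D$ we have
$$\Big(\sum_dt_d|T_0f_d|^2\Big)^{1/2}\geq\Big|\sum_dt_d\,\overline d\,T_0f_d\Big|=\Big|\sum_\alpha c_\alpha\Big(\sum_dt_d|U\cap Q_{d+\alpha}|\Big)\alpha\Big|.$$
Let $(t_d)$ be any convex combination of the uniform distributions on $F_n$, $n\geq n_0$. By (b) the last function tends uniformly to $\delta|f|$ as $n_0\to\infty$. By Mazur's lemma some such combinations of the $u_n$ converge in norm. We conclude that $g=|f|^2$ satisfies
\begin{equation}\label{eq:lower}
\sum_\xi\|P_\xi g\|_r^r\geq(\delta/C)^p\int g^r.
\end{equation}

\emph{Step 2: $\mathfrak m(\psi)>0$.} Step 1 shows that $P_\xi|f|^2\geq0$, so $P_\xi$ is a positive operator. For $f=1_{\widehat D}$ the function $|T_yf_d|$ is constant on cosets of $\widehat D$ and has $L^2$ norm at most one. Hence $\sum_\xi P_\xi1\leq1$. Thus the numbers $\varphi_\xi(0)=\int P_\xi1$ are non-negative with sum at most one, and for $0\leq g\leq1$ we have
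$$0\leq P_\xi g\leq1,\qquad\int P_\xi g=\varphi_\xi(0)\int g.$$
Let $\eta=(\delta/C)^p/3$. Choose a finite set $R_0\subseteq R$ with $\sum_{\xi\notin R_0}\varphi_\xi(0)\leq\eta$, and a constant $c$ with $t^r\leq\eta t+ct^2$ on $[0,1]$. For $g=|f|^2\leq1$, the estimates \eqref{eq:P2} and \eqref{eq:lower} give
$$3\eta\int g^r\leq2\eta\int g+c|R_0|\sum_\alpha|\hat g(\alpha)|^2\psi(\alpha).$$
Letting $g$ tend to $1_{O_j}$ in $L^2$, we obtain $\mathfrak m(\psi)\geq\eta/(c|R_0|)$.

\emph{Step 3: the invariant measure.} Choose points $\gamma_d\in Q_d$ independently and uniformly, and consider the random set $\omega=\{s(\gamma_d):\gamma_d\in U\}$. Let $\mu_n$ be the restriction to $X$ of
$$\frac1{|F_n|}\sum_{\pi_0z\in F_n}\operatorname{law}(\omega-z).$$
Each fibre of $\pi_0$ contributes at most $1/|F_n|$ to $\mu_n(X_a)$, for every $a\in Z$. So a subsequence converges vaguely to a Radon measure $\mu$, which is invariant by the F{\o}lner property. By independence, $\varphi_\mu(z)=\varphi_0(z)$ if $\pi_0z\neq0$. On $\ker\pi_0$ we have $\varphi_\mu=\delta1_{\{0\}}$. Hence $\psi_\mu\geq\psi$, and $\varphi_\mu$ is summable on the cosets of $N$. Lemma \ref{lem:ergodic} now applies.
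\end{proof}

To combine this with the local structure, we apply it not to $\sigma$ itself but to a lift of $\sigma$ to a covering group of $\Gamma$.

\begin{prop}\label{prop:necessary}
If $p\neq2$ and $M_p(\Gamma)\cong M_p(\Lambda)$, then $\Gamma\preceq\Lambda$.
\end{prop}
\begin{proof}
By Example \ref{ex:groups}(1), Corollary \ref{cor:sufficient} and Lemma \ref{lem:order}, we may replace any factor $\R^n$ by $\T^n\times\Z^n$. So we assume that $\Gamma$ and $\Lambda$ have compact open subgroups $K$ and $L$. Put $D=\Gamma/K$ and let $\sigma$ be given by Proposition \ref{prop:spatial}. It has finitely many slopes, so for one of them, $h$, the open set $U$ on which the slope is $h$ satisfies condition (b) along some F{\o}lner sequence.

As in the proof of Theorem \ref{thm:local}, distinct slopes agree only on a null set near $0$. Choose points $u_l\to0$ at which they take distinct values. The indicators of $\{\gamma:\sigma(\gamma+u_l)-\sigma(\gamma)=h(u_l)\}$ have norm at most $C^2$ by (M4), and they converge to $1_U$ almost everywhere. So $U$ is a multiplier set.

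The graph of $\sigma|_U$ is open in $(\Gamma\times\Lambda)_h$ and homeomorphic to $U$. Let $\Omega$ be an open $\sigma$-compact subgroup which contains it and projects onto $\Gamma$, and let $\pi:\Omega\to\Gamma$ and $\rho:\Omega\to\Lambda$ be the projections. The map $\tilde\sigma:U\to\Omega$, $\gamma\mapsto(\gamma,\sigma(\gamma))$, is nonsingular. It is also $p$-bounded by (M2), because the characters coming from $G\times H$ separate the points of $\Omega$ and are therefore dense in $\widehat\Omega$.

Write $\Omega=\R^m\times\Omega_1$, where $\Omega_1$ has a compact open subgroup $K_1\subseteq\pi^{-1}(K)\cap\rho^{-1}(L)$. Let $Z=\Z^m\times\Omega_1/K_1$, and let $\kappa:\Omega\to Z$ take integer parts in the first factor and the quotient in the second. Since $\R^m$ is connected, there are homomorphisms $\pi_0:Z\to D$ and $\rho_0:Z\to\Lambda/L$ such that $\pi_0\kappa$ and $\rho_0\kappa$ are $\pi$ and $\rho$ modulo $K$ and $L$. The map $\kappa$ is $p$-bounded by Corollary \ref{cor:restrict}(1), so $s=\kappa\tilde\sigma$ is $p$-bounded by Lemma \ref{lem:transfer}. It satisfies (a). It satisfies (c) for $N=\ker\rho_0$, because $\sigma$ is injective and multiplies measure by a constant on $U$. Let $w:D\to Z$ be the section given by Proposition \ref{prop:large}.

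Lift $w$ to a map $w_1:D\to\Z^m\times\Omega_1\subseteq\Omega$. Choose a Borel section $t:K\to\Omega$ of $\pi$ with relatively compact range, and define
$$\tilde w(\gamma)=w_1(\alpha)+t(\gamma-\pi w_1(\alpha)),\qquad\alpha=\gamma+K.$$
This is a Borel section of $\pi$ which maps compact sets to relatively compact sets. Preimages of compact sets under $\rho\tilde w$ are relatively compact, since $\rho_0w$ is finite-to-one. The defect of $\tilde w$ is relatively compact and lies in the discrete group $\ker\pi$, so it is finite. Let $B$ be the subgroup it generates, and put
$$\theta(x)=x-\tilde w(\pi x),\qquad\Omega'=\{x\in\Omega:\theta(x)\in B\}.$$
As $\theta$ is additive modulo $B$, the set $\Omega'$ is a Borel subgroup of countable index, and so it is open. The map $\pi$ sends it onto $\Gamma$ with kernel $B$.

It remains to examine the discrete group $B'=\Omega'\cap\ker\rho$. If $x\in B'$ and $\theta(x)=b$, then $\rho\tilde w(\pi x)=-\rho(b)$. For fixed $b$ this confines $\pi x$, and hence $x$, to a compact set. So $\theta:B'\to B$ is finite-to-one, and it has finite defect. Let $k=\rk B$ and regard $\theta$ as a map into $B\otimes\R=\R^k$. The limit $\lim_n\theta(nx)/n$ defines a homomorphism $B'\to\R^k$ at bounded distance from $\theta$. Preimages of bounded sets under it are finite, so its kernel is finite and its image is discrete. Hence $B'$ is finitely generated of rank at most $k$, and $\Omega'$ witnesses $\Gamma\preceq\Lambda$.
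\end{proof}

We can now prove the classification theorem.

\begin{thm}[Theorem \ref{thm:intro}]\label{thm:main}
Let $G$ and $H$ be infinite and let $p\in(1,\infty)\setminus\{2\}$. The following are equivalent:
\begin{enumerate}
\item $M_p(\Gamma)$ and $M_p(\Lambda)$ are isomorphic as complex algebras;
\item there is a locally affine homeomorphism $\sigma$ between open conull subsets of $\Gamma$ and $\Lambda$ such that $m\mapsto m\circ\sigma$ maps $M_p(\Lambda)$ onto $M_p(\Gamma)$;
\item either neither of $G,H$ is exceptional and $\Gamma\preceq\Lambda\preceq\Gamma$, or both are exceptional and $G/F\cong H/F'$ for some finite subgroups $F,F'$ of the same order.
\end{enumerate}
Moreover, if $M_p(\Gamma)\cong M_q(\Lambda)$ with $q\in(1,\infty)\setminus\{2\}$, then $p$ and $q$ are equal or conjugate.
\end{thm}
\begin{proof}
$(1)\Longrightarrow(2)$: Combine Proposition \ref{prop:spatial} and Lemma \ref{lem:transfer}.

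$(2)\Longrightarrow(1)$: The slopes are local isomorphisms, so $\sigma$ is nonsingular in both directions and composition with it is injective.

$(3)\Longrightarrow(1)$: The first case is Corollary \ref{cor:sufficient}. In the second, $\Gamma$ and $\Lambda$ contain the same open subgroup $K$ with the same finite index $n$, and both algebras are isomorphic to $M_p(K)^n$.

$(1)\Longrightarrow(3)$: If neither group is exceptional, apply Proposition \ref{prop:necessary} in both directions. Suppose that $G$ is exceptional, and let $\sigma$ be as in Proposition \ref{prop:spatial}. Since there are finitely many slopes, $\Lambda$ has finite measure. So it is compact and locally isomorphic to $\Gamma$, and $H$ is exceptional by Proposition \ref{prop:ulm}. For a sufficiently small open subgroup $L\subseteq\Lambda$, each slope maps an open subgroup of $\Gamma$ isomorphically onto $L$. By Proposition \ref{prop:ulm} these subgroups have a common index $n$. So $\sigma$ multiplies normalized Haar measure by $n/[\Lambda:L]$. Its domain and range are conull, so $n=[\Lambda:L]$. Taking annihilators gives $F$ and $F'$.

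For the last assertion, take $\sigma$ and $\tau$ from Proposition \ref{prop:spatial}. Composition with $\sigma$ maps $M_p(\Lambda)$ into $M_p(\Gamma)$ by Lemma \ref{lem:transfer}. Composition with $\tau$ agrees with the bounded map $\Phi^{-1}$ on $A(\Gamma)$, so it maps $M_p(\Gamma)$ into $M_q(\Lambda)$ by (M2). Hence $M_p(\Lambda)\subseteq M_q(\Lambda)$, and symmetrically $M_q(\Gamma)\subseteq M_p(\Gamma)$. By (M1), $|1/p-1/2|=|1/q-1/2|$.
\end{proof}

Together with Lemma \ref{lem:order}, this gives a simple answer for discrete groups.

\begin{cor}
Let $G$ and $H$ be countable discrete abelian groups, neither of them exceptional, and let $p\in(1,\infty)\setminus\{2\}$. Then $CV_p(G)\cong CV_p(H)$ if and only if their duals are locally isomorphic. For torsion groups this means that $G/F\cong H/F'$ for some finite subgroups $F$ and $F'$.
\end{cor}

\begin{rem}
The condition on orders in the exceptional case cannot be dropped. Let $G=\bigoplus_\ell\Z/\ell\Z$, the sum over all primes. The groups $G\times\Z/n\Z$ are exceptional and their duals are locally isomorphic. Their algebras $CV_p(G)^n$, $n\geq1$, are nevertheless pairwise non-isomorphic, by Theorem \ref{thm:main} and Proposition \ref{prop:ulm}.
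\end{rem}

\begin{rem}\label{rem:coupling}
Let $\Gamma$ be the group of sequences in $\Z/4\Z$ with only finitely many odd terms, in which $K=(2\Z/4\Z)^\N$ is compact and open. Let $\Lambda=K\times\Gamma/K$. Then $\Gamma$ and $\Lambda$ are locally isomorphic, and so are their duals. If $\Gamma\preceq\Lambda$, then $2\Omega\subseteq\ker\rho$, so $2\Gamma$ is finitely generated. But $2\Gamma$ is an infinite torsion group. Hence $M_p(\Gamma)\not\cong M_p(\Lambda)$.
\end{rem}

\begin{rem}
For compact $G$ and $H$, an isomorphism $L^p(G)\to L^p(H)$ which maps the characters of $G$ onto those of $H$ conjugates the multiplier algebras. Since $\Z\not\preceq\bigoplus_\N\Z/2\Z$ by Example \ref{ex:groups}(4), we recover the theorem of Sanders \cite{San19} quoted in the introduction.
\end{rem}

Proposition \ref{prop:spatial} shows that every isomorphism agrees with a change of variable on the Fourier algebra. We have not needed, and have not proved, that the two agree everywhere.

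\begin{question}
Is every algebra isomorphism $M_p(\Lambda)\to M_p(\Gamma)$ weak$^*$ continuous?
\end{question}

\end{document}
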